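\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Jb}{\overline{J}}

\title{A short proof of the finite speed and acceleration regimes\\
for nonlocal equations with a logarithmic Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reaction-dispersion equations with a symmetric, possibly singular, jump kernel and a
monostable reaction of size $rz/|\ln z|^{\alpha}$ near zero. Bouin, Coville and Zhang found which
sub-exponential kernels admit travelling waves, and the rates of acceleration for sub-exponential and
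algebraic kernels. We give a short, self-contained proof of all their theorems, in which the same
super-solution and the same sub-solution serve for every tail. The argument also yields a necessary and
sufficient condition for the existence of waves, and the leading constant in the algebraic rate.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35B40, 35C07, 35K57, 35R09, 35R11.

\tableofcontents

\section{Introduction}

We study the invasion of the state $0$ by the state $1$ in the equation
\begin{equation}\label{eq}
\partial_t u=\D[u]+f(u),\quad t>0,\ x\in\R,\qquad
\D[u](x):=\mathrm{P.V.}\int_\R\big(u(x-y)-u(x)\big)J(y)\,dy .
\end{equation}
In ecology, $u$ is a population density, $J(y)$ is the rate of jumps of size $y$, and $f$ is the growth
law. The speed of invasion depends on the tail of $J$ and on the size of $f$ near zero.

When $f'(0)>0$, travelling waves exist exactly when $J$ has an exponential moment \cite{W,CDM,Y}.
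Heavier tails produce acceleration, as shown by Garnier \cite{G} and, for the fractional Laplacian, by
Cabr\'e and Roquejoffre \cite{CR}; finer estimates are in \cite{BGHP,FT,Hu}. When
$f(z)\sim rz^{1+\alpha}$, the threshold is an algebraic tail \cite{GH,AC}, and the rates of acceleration
were determined in \cite{BCL,ZZ}. Bouin, Coville and Zhang treated an intermediate class of reactions,
first for the Laplacian \cite{BCZ0} and then for \eqref{eq} in \cite{BCZ}. Our purpose is to give a
simpler proof of the results of \cite{BCZ}. The hypotheses below are slightly weaker than theirs, and
Theorems \ref{th:exist}, \ref{th:none}, \ref{th:alg} and \ref{th:exp} contain their theorems with the same
numbers.

\begin{hypothesis}\label{hf}
The reaction $f\in C^1([0,1])$ vanishes at $0$ and $1$ and is positive in between. For some
$\alpha,r>0$, $K\ge0$ and $\xi_0\in(0,1)$,
\[
f(z)\le\frac{rz}{(1+|\ln z|)^\alpha}\ \text{ on }(0,1),\qquad
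f(z)\ge\frac{rz(1-Kz)}{(1+|\ln z|)^\alpha}\ \text{ on }(0,\xi_0].
\]
\end{hypothesis}

\begin{hypothesis}\label{hJ}
The kernel $J$ is even and nonnegative, and $0<\int_\R\min(1,y^2)J(y)\,dy<\infty$.
\end{hypothesis}

Both hypotheses are in force throughout. We say that $J$ \emph{has tail $\Z$} if $J\le C\Z$ on
$[1,\infty)$ and $J\ge\Z/C$ near $+\infty$, for some $C>0$. We put
\[
\sigma:=\frac1{\alpha+1},\qquad \Jb(x):=\int_x^\infty J(y)\,dy\quad(x>0).
\]
A \emph{travelling wave} of speed $c$ is a Borel function $\phi:\R\to[0,1]$ such that, in the sense of
distributions,
\begin{equation}\label{tw}
c\phi'+\D[\phi]+f(\phi)=0,\qquad \phi(-\infty)=1,\quad\phi(+\infty)=0 .
\end{equation}
The existence of waves is decided by the condition
\begin{equation}\label{T}
\text{there is $\varepsilon>0$ such that }\ \Jb(x)\le e^{-\varepsilon x^\sigma}\ \text{ for all large }x.
\tag{T}
\end{equation}

\begin{theorem}\label{th:exist}
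Assume \eqref{T}; this is the case if $J$ has a tail $\Z(z)\le e^{-z^\beta}$ with
$\beta\ge\frac1{\alpha+1}$. Then there is $c^*>0$ such that a travelling wave of speed $c$ exists if and
only if $c\ge c^*$. For each such $c$, there is a non-increasing $C^1$ wave that satisfies \eqref{tw} at
every point.
\end{theorem}

\begin{theorem}\label{th:none}
Assume that \eqref{T} fails; this is the case if $J$ has a tail $\Z(z)\ge e^{-z^\beta}$ with
$0<\beta<\frac1{\alpha+1}$. Then no travelling wave exists.
\end{theorem}

The two special cases follow from the elementary relation
\begin{equation}\label{tail}
\ln\int_x^\infty e^{-z^\beta}dz\sim-x^\beta\qquad\text{as }x\to\infty .
\end{equation}
We turn to the Cauchy problem.

\begin{hypothesis}\label{hu}
The datum $u_0:\R\to[0,1]$ is Borel, $\liminf_{x\to-\infty}u_0(x)>0$, and $u_0=0$ on some half-line
$[a,\infty)$.
\end{hypothesis}

For $\lambda\in(0,1)$, let $X_\lambda(t):=\inf\{x:u(t,x)\le\lambda\}$. We shall see in
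Section~\ref{s:none} that \eqref{T} is also equivalent to $\limsup_{t\to\infty}X_\lambda(t)/t<\infty$.
In the next three statements, $u_0$ satisfies Hypothesis~\ref{hu}, $\lambda\in(0,1)$ is arbitrary and
$t\to\infty$.

\begin{theorem}[Algebraic propagation]\label{th:alg}
If $J$ has tail $e^{-z^\beta}$ with $0<\beta<\frac1{\alpha+1}$, then
\[
X_\lambda(t)\sim[r(\alpha+1)t]^{\frac1{\beta(\alpha+1)}}.
\]
\end{theorem}

In \cite{BCZ} this rate is obtained up to multiplicative constants.

\begin{theorem}[Exponential propagation]\label{th:exp}
If $J$ has tail $z^{-1-2s}$ with $s>0$, then
\[
\ln X_\lambda(t)\sim\frac1{2s}[r(\alpha+1)t]^{\frac1{\alpha+1}}.
\]
\end{theorem}

Both are instances of one statement.

\begin{theorem}[General tails]\label{th:gen}
Let $G\in C^2([L_0,\infty))$ be increasing and concave, with $G'(x)\to0$ and $G''(x)\to0$ as
$x\to\infty$. If $\Jb>0$ and $|\ln\Jb(x)|^{\alpha+1}\sim G(x)$ as $x\to\infty$, then
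\[
G(X_\lambda(t))\sim r(\alpha+1)t .
\]
\end{theorem}

Indeed, Theorem~\ref{th:alg} is the case $G(x)=x^{\beta(\alpha+1)}$, by \eqref{tail}.
Theorem~\ref{th:exp} is the case $G(x)=(2s\ln x)^{\alpha+1}$, which is concave for $x\ge e^\alpha$.

\medskip
We now describe the proofs and their sources. In \cite{BCZ}, one barrier is built for the waves and one
for each of the four bounds on $X_\lambda$. Each is checked zone by zone, and the passage from a
super-solution to a wave is taken from \cite{CDM,BC}. Here the work is done by two observations.

For upper bounds we follow the flow of the reaction, as in \cite{HR,G,BCZ0,BCZ}; our profile $\Psi$ is the
one used in the last two papers. We compose it with a concave function $H$ of the position. Since $H$ is
subadditive, one scalar inequality (Lemma~\ref{l:psi}) bounds the effect of all long jumps by a single
moment of $J$. No polynomial or logarithmic corrector is needed, even in the critical case. Concavity of
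$-\ln J$ plays a related role for Fisher--KPP reactions in \cite{BGHP}. The concave cut-off that smooths
our barrier relies on the convexity inequality of \cite{CC}.

For lower bounds we never estimate $\D$. One jump deposits a density of order $\Jb(x)$ on a half-line
ending near $x$; this is a version of the tail bounds of \cite{G,BCL2}. That density then grows in place,
because a symmetric kernel leaves at least half of it on the half-line. The sub-solution \eqref{sub}
expresses this in terms of the linear semigroup, a tool used for Fisher--KPP lower bounds in \cite{CR}.
The last step, from a small level to any $\lambda<1$, is the usual continuous dependence estimate (see for
instance \cite{Hu}).

Waves are obtained by Weinberger's recursion \cite{W} and Helly's theorem, in the spirit of Yagisita
\cite{Y}. We apply the recursion to the resolvent, so a singular kernel needs no approximation. Zero speed
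is excluded by integrating the equation, as in \cite{AC}. No result of the papers cited so far is used
in the proofs.

\medskip
It remains to fix the notion of solution. Extend $f$ by zero outside $[0,1]$, and let $\mu>0$ be its
Lipschitz constant. Put $\psi(\xi):=\int(1-\cos\xi y)J(y)\,dy$. By the L\'evy--Khintchine theorem
\cite[Theorem 8.1]{S}, $e^{-t\psi}$ is the Fourier transform of an even probability measure $p_t$. Let
$P_tg:=p_t*g$. For bounded Borel functions $v,g$ on $[0,T]\times\R$, the equation $\partial_tv-\D[v]=g$
means
\begin{equation}\label{duh}
v(t)=P_tv(0)+\int_0^tP_{t-\tau}\,g(\tau)\,d\tau .
\end{equation}
We call $v$ a sub-solution if $g\le f(v)$, and a super-solution if $g\ge f(v)$. Picard iteration gives a
unique solution $u$ of \eqref{eq} for each datum. Bounded classical solutions satisfy \eqref{duh}, and
bounded distributional ones satisfy it for almost every $x$. The comparison principle holds: a
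sub-solution that starts below a super-solution stays below it. These standard facts are recalled in
Appendix~\ref{a:lin}. In particular, $P_tu_0\le u(t)\le1$ when $0\le u_0\le1$.

Section~\ref{s:tw} builds the super-solution and proves Theorem~\ref{th:exist}. Section~\ref{s:acc} proves
Theorem~\ref{th:gen}, hence Theorems~\ref{th:alg} and~\ref{th:exp}, and then Theorem~\ref{th:none}.

\section{Existence of travelling waves: proof of Theorem \ref{th:exist}}\label{s:tw}

\subsection{The super-solution}

This subsection does not assume \eqref{T}. With $h_+:=\max(h,0)$, define the non-increasing function
\[
\Psi(h):=\exp\big(1-(h_+)^\sigma\big),\qquad h\in\R .
\]

\begin{lemma}\label{l:psi}
For $h>0$ and $k\ge0$,
\[
f(\Psi(h))\le r(\alpha+1)|\Psi'(h)|,\qquad
\Psi(h-k)-\Psi(h)\le(\alpha+1)\,k\,e^{k^\sigma}\,|\Psi'(h)| .
\]
\end{lemma}

\begin{proof}
We have $(\alpha+1)|\Psi'(h)|=h^{\sigma-1}\Psi(h)$. If $h\le1$, then $f(\Psi(h))=0$. If $h>1$, then
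$(1+|\ln\Psi(h)|)^{-\alpha}=h^{\sigma-1}$, and the first inequality is Hypothesis~\ref{hf}.

Let $d:=h^\sigma-(h-k)_+^\sigma\ge0$. Subadditivity of $z\mapsto z^\sigma$ gives $d\le k^\sigma$. The bound
$(1-k/h)_+^\sigma\ge1-k/h$ gives $d\le kh^{\sigma-1}$. Hence
\[
\Psi(h-k)-\Psi(h)=(e^d-1)\Psi(h)\le d\,e^d\,\Psi(h)\le k\,e^{k^\sigma}h^{\sigma-1}\Psi(h).\qedhere
\]
\end{proof}

Let $h_0:=(1-\ln2)^{\alpha+1}\in(0,1)$, so that $\Psi(h_0)=2$. Fix a concave non-decreasing
$\theta\in C^2(\R)$ with $\theta(z)=z$ for $z\le1$ and $\theta$ constant on $[2,\infty)$. Note that
$\theta(z)\le z$ and $f(\theta(z))=\theta'(z)f(z)$ for all $z$.

\begin{proposition}\label{p:super}
There is $C_0=C_0(\alpha,J)$ with the following property. Let $H\in C^2([0,\infty))$ be increasing and
concave, with $H(0)=0$ and
\[
\kappa(H):=\|H'\|_\infty+\|H''\|_\infty+\int_1^\infty H(y)\,e^{H(y)^\sigma}J(y)\,dy\le\frac{h_0}2 .
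\]
If $\rho\ge r(\alpha+1)+C_0\kappa(H)$, then
\[
W(t,x):=\theta\big(\Psi(H(x_+)-\rho t)\big)
\]
is a classical super-solution of \eqref{eq} on $[0,\infty)\times\R$, and $W(0,x)\ge1$ for $x\le0$.
\end{proposition}

\begin{proof}
The function $\theta\circ\Psi$ is $C^2$ and equals $\theta(2)\ge1$ on $(-\infty,h_0]$. So $W$ is $C^2$
with bounded derivatives, and $W\ge1$ for $x\le0$. Let $V(t,x):=\Psi(H(x_+)-\rho t)$. Fix $(t,x)$ and put
$h:=H(x_+)-\rho t$.

If $h\le h_0$, then $W$ attains its maximum at $(t,x)$, so that $\partial_tW=0$, $\D[W]\le0$ and $f(W)=0$.
Assume from now on that $h>h_0$. We estimate $\D[V](t,x)$; the constants $C$ depend only on $\alpha$.

\smallskip\noindent\textbf{Short jumps.}
For $|\tilde x-x|\le1$, the number $\tilde h:=H(\tilde x_+)-\rho t$ satisfies $|\tilde h-h|\le h_0/2$. Thus
$\tilde h>h_0/2$, and in particular $\tilde x>0$. The function
$(\ln|\Psi'|)'(z)=\Psi''(z)/\Psi'(z)=(\sigma-1)/z-\sigma z^{\sigma-1}$ is bounded on $[h_0/2,\infty)$.
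Hence $|\Psi'(\tilde h)|+|\Psi''(\tilde h)|\le C|\Psi'(h)|$, and
\[
|\partial_x^2V(t,\tilde x)|=\big|\Psi''(\tilde h)H'(\tilde x)^2+\Psi'(\tilde h)H''(\tilde x)\big|
\le C\kappa(H)|\Psi'(h)| .
\]
By Taylor's formula and the symmetry of $J$, the jumps $|y|\le1$ contribute at most
$C\kappa(H)|\Psi'(h)|\int_{-1}^1y^2J(y)\,dy$.

\smallskip\noindent\textbf{Long jumps.}
The jumps $y<-1$ contribute a nonpositive amount, since $V$ is non-increasing in $x$. For $y>1$, the
subadditivity and monotonicity of $H$ give $H((x-y)_+)\ge H(x)-H(y)$. By Lemma~\ref{l:psi},
\[
V(t,x-y)-V(t,x)\le\Psi(h-H(y))-\Psi(h)\le(\alpha+1)H(y)\,e^{H(y)^\sigma}|\Psi'(h)| .
\]

Altogether $\D[V]\le C_0\kappa(H)|\Psi'(h)|$, while $\partial_tV=\rho|\Psi'(h)|$. Therefore
$\partial_tV-\D[V]\ge r(\alpha+1)|\Psi'(h)|\ge f(V)$. Finally, the concavity of $\theta$ gives
$\D[W]\le\theta'(V)\D[V]$, so that $\partial_tW-\D[W]\ge\theta'(V)f(V)=f(W)$.
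\end{proof}

The integral in $\kappa(H)$ is finite as soon as
\begin{equation}\label{int}
H^\sigma\le b\,\ln(1/\Jb)\quad\text{near $+\infty$, for some }b\in(0,1).
\end{equation}
Indeed, for $b<b'<1$ we then have $He^{H^\sigma}\le C\,\Jb^{\,-b'}$ near $+\infty$, and
$\int_1^\infty\Jb^{\,-b'}J=\Jb(1)^{1-b'}/(1-b')$. (If $\Jb$ vanishes somewhere, there is nothing to prove.)

Now assume \eqref{T} and take $H(x)=\eta x$. Then \eqref{int} holds when $\eta^\sigma<\varepsilon$, so
$\kappa(H)\to0$ as $\eta\to0$ by dominated convergence. For small $\eta$, Proposition~\ref{p:super} gives a
super-solution $W=w(x-c_0t)$, with $w(x)=\theta(\Psi(\eta x))$ and $c_0=\rho/\eta$. That is,
\begin{equation}\label{w}
c_0w'+\D[w]+f(w)\le0,\qquad w>0,\qquad w\ge1\text{ on }(-\infty,0],\qquad w(+\infty)=0 .
\end{equation}

\subsection{From the super-solution to a wave}

The function $F(z):=z+f(z)/\mu$ is continuous and non-decreasing. It fixes $0$ and $1$, and $F(z)>z$ on
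$(0,1)$. For $c\in\R$ and bounded $\phi$, let
\[
Q_c[\phi](x):=\int_0^\infty\mu e^{-\mu t}\,\big(P_tF(\phi)\big)(x+ct)\,dt=\big(\nu_c*F(\phi)\big)(x),
\]
where $\nu_c$ is the probability measure with $\widehat{\nu_c}(\xi)=\mu/(\mu+\psi(\xi)-ic\xi)$.
Convolution with $\nu_c/\mu$ inverts $\mu-\D-c\,\partial_x$ (Appendix~\ref{a:lin}). So the equation in
\eqref{tw} is equivalent to $\phi=Q_c[\phi]$ almost everywhere, and \eqref{w} implies $w\ge Q_{c_0}[w]$.
The map $Q_c$ is order preserving and commutes with translations. If $\phi$ is non-increasing, then so is
$Q_c[\phi]$, and $Q_c[\phi](\pm\infty)=F(\phi(\pm\infty))$.

\begin{lemma}\label{l:iter}
Let $c\in\R$. Suppose that a bounded Borel function $w\ge0$ satisfies $w\ge Q_c[w]$ almost everywhere,
$\liminf_{x\to-\infty}w(x)\ge1$ and $w(+\infty)=0$. Then there is a non-increasing travelling wave of
speed $c$.
\end{lemma}

\begin{proof}
Translate $w$ so that $w\ge\frac12$ on $(-\infty,0]$. For $n\ge2$, iterate the map
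\[
\phi\longmapsto\max\big(Q_c[\phi],\tfrac1n\one_{(-\infty,0]}\big),
\]
starting from $0$. The iterates form a non-decreasing sequence of non-increasing functions, bounded by
$1$, and by $w$ almost everywhere. Their limit $\phi_n$ is a fixed point of the map, so
\[
0\le\phi_n-Q_c[\phi_n]\le\tfrac1n,\qquad\phi_n(+\infty)=0 .
\]
The number $l:=\phi_n(-\infty)\in[\frac1n,1]$ satisfies $l\ge F(l)$, hence $l=1$. We may therefore
translate $\phi_n$ so that
\begin{equation}\label{norm}
\phi_n\ge\tfrac12\ \text{ on }(-\infty,0),\qquad\phi_n\le\tfrac12\ \text{ on }(0,\infty).
\end{equation}
By Helly's selection theorem, a subsequence converges pointwise to a non-increasing function $\phi$.
Dominated convergence gives $\phi=Q_c[\phi]$. The limits $\phi(\pm\infty)$ are then fixed points of $F$ in
$[0,1]$, and \eqref{norm} forces $\phi(-\infty)=1$ and $\phi(+\infty)=0$.
\end{proof}

\subsection{The minimal speed}

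Assume \eqref{T}, and let $S$ be the set of speeds of travelling waves. By \eqref{w} and
Lemma~\ref{l:iter}, $c_0\in S$. Applying the lemma to a wave itself, we see that each $c\in S$ is the
speed of a non-increasing wave $\phi$.

\smallskip\noindent\textbf{If $c\in S$ and $c'>c$, then $c'\in S$.}
Since $P_tF(\phi)$ is non-increasing, $Q_{c'}[\phi]\le Q_c[\phi]=\phi$, and Lemma~\ref{l:iter} applies.

\smallskip\noindent\textbf{The set $S$ is closed.}
Let $c_n\to c$, with non-increasing waves $\phi_n$ normalised by \eqref{norm}. A pointwise limit of a
subsequence solves the equation in \eqref{tw} in the sense of distributions. Its limits at $\pm\infty$ are
identified as in Lemma~\ref{l:iter}.

\smallskip\noindent\textbf{Zero is not in $S$.}
Let $\phi$ be a non-increasing wave of speed $0$. By \eqref{T}, $\int y^2J<\infty$. Take
$0\le\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and test the equation against $\chi_R:=\chi(\cdot/R)$:
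\[
\int f(\phi)\chi_R=-\int\phi\,\D[\chi_R]\le\frac12\|\chi_R''\|_{L^1}\int y^2J(y)\,dy=O(1/R).
\]
By Fatou's lemma, $f(\phi)=0$ almost everywhere. So $\phi=\one_{(-\infty,0)}$ up to a translation, and
$\D[\phi]=0$. But $\D[\phi]=\Jb\not\equiv0$ on $(0,\infty)$, a contradiction.

\smallskip
Hence $S=[c^*,\infty)$ with $c^*>0$. The regularity of non-increasing waves is checked in
Appendix~\ref{a:reg}. This proves Theorem~\ref{th:exist}.\qed

\section{Algebraic and exponential propagation: proof of Theorem \ref{th:gen}}\label{s:acc}

Under the assumptions of Theorem~\ref{th:gen}, the function $G$ is Lipschitz and tends to infinity. Thus
$G(x+R)\sim G(x)$ as $x\to\infty$, for each fixed $R\in\R$.

\subsection{The upper bound}

Fix $b\in(0,1)$ and $\rho>r(\alpha+1)$. For $L\ge L_0$, put
\[
H_L(x):=b\,\big(G(x+L)-G(L)\big),\qquad x\ge0 .
\]
Then $H_L\sim b\,|\ln\Jb|^{\alpha+1}$ at infinity, so $H_{L_0}$ satisfies \eqref{int}. By concavity,
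$H_L\le H_{L_0}$ and $H_L(x)\le G'(L)x$. Since $G'$ and $G''$ tend to $0$, dominated convergence gives
$\kappa(H_L)\to0$ as $L\to\infty$. Fix $L$ so large that Proposition~\ref{p:super} applies with our $\rho$.
As $u_0\le W(0,\cdot-a)$, comparison yields
\[
u(t,x)\le\Psi\big(H_L((x-a)_+)-\rho t\big).
\]
Hence $X_\lambda(t)\le y(t)$, where $y(t)>a$ is defined by
$H_L(y(t)-a)=\rho t+(1-\ln\lambda)^{\alpha+1}$, and so
\begin{equation}\label{up}
X_\lambda(t)\le y(t),\qquad G(y(t))\sim\rho t/b .
\end{equation}

\subsection{The lower bound}

In the next two statements, $J$ is any kernel satisfying Hypothesis~\ref{hJ}, and $u$ is any solution with
values in $[0,1]$. We first show that a small density on a half-line grows there almost as fast as it
would without dispersal.

\begin{lemma}\label{l:grow}
Let $0<\rho<r(\alpha+1)$. There is $\ell_*\ge4$ such that, for all $T>0$ and $x_0\in\R$,
\[
u(0,\cdot)\ge e^{-(\ell_*^{\alpha+1}+\rho T)^\sigma}\ \text{on }(-\infty,x_0]
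\quad\Longrightarrow\quad
u(T,\cdot)\ge\tfrac14e^{-\ell_*}\ \text{on }(-\infty,x_0].
\]
\end{lemma}

\begin{proof}
Since $\sigma\rho<r$, we can choose $\ell_*\ge\max(4,|\ln\xi_0|)$ such that
\begin{equation}\label{lstar}
\frac{r(1-Ke^{-\ell})}{(1+\ell+2\ln\ell)^\alpha}\ge\frac{\sigma\rho}{\ell^\alpha}\qquad
\text{for all }\ell\ge\ell_* .
\end{equation}
For $0\le t\le T$, let $\ell=\ell(t):=(\ell_*^{\alpha+1}+\rho(T-t))^\sigma$, so that
$\ell'=-\sigma\rho\,\ell^{-\alpha}$. Define
\begin{equation}\label{sub}
v(t,x):=e^{-\ell(t)}\Big(P_t\one_{(-\infty,x_0]}(x)-\frac1{\ell(t)}\Big).
\end{equation}
Then $v(0)\le u(0)$ and $v\le e^{-\ell}$. As $P_t\one_{(-\infty,x_0]}$ solves the linear equation,
\[
\partial_tv-\D[v]=\frac{\sigma\rho}{\ell^\alpha}\Big(v-\frac{e^{-\ell}}{\ell^2}\Big).
\]
Where $v\le e^{-\ell}/\ell^2$, the right-hand side is nonpositive, hence at most $f(v)$. Elsewhere
$|\ln v|\le\ell+2\ln\ell$, and Hypothesis~\ref{hf} with \eqref{lstar} gives
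$f(v)\ge\sigma\rho\,\ell^{-\alpha}v$. So $v$ is a sub-solution. Since $p_T$ is even,
$P_T\one_{(-\infty,x_0]}\ge\frac12$ on $(-\infty,x_0]$. On that half-line,
$u(T)\ge v(T)\ge e^{-\ell_*}(\frac12-\frac1{\ell_*})\ge\frac14e^{-\ell_*}$.
\end{proof}

\begin{proposition}\label{p:low}
Assume $\liminf_{x\to-\infty}u_0(x)>0$. Let $0<\rho<r(\alpha+1)$ and $\lambda\in(0,1)$. There are $t_0$ and
$R$ such that, for $t\ge t_0$ and $x\ge1$,
\[
\Jb(x)\ge e^{-(\rho t)^\sigma}\quad\Longrightarrow\quad X_\lambda(t)\ge x-R .
\]
\end{proposition}

\begin{proof}
After a translation, $u_0\ge\delta\one_{(-\infty,0]}$ for some $\delta>0$. Fix $\rho'\in(\rho,r(\alpha+1))$,
and let $\ell_*$ be given by Lemma~\ref{l:grow} for $\rho'$.

\smallskip\noindent\textbf{Step 1: one long jump.}
Let $j:=J\one_{\{|y|>1\}}$ and $m:=\int j$. Let $q$ be the analogue of $p_1$ for the kernel $J-j$; it is an
even probability measure. Comparing Fourier transforms,
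\[
p_1=e^{-m}\,q*\sum_{n\ge0}\frac{j^{*n}}{n!}\ \ge\ e^{-m}\,q*j .
\]
For $x\ge1$, this gives $p_1([x,\infty))\ge e^{-m}q([0,\infty))\Jb(x)\ge\frac12e^{-m}\Jb(x)$. Since
$u(1)\ge P_1u_0$,
\begin{equation}\label{seed}
u(1,\cdot)\ge\tfrac12\delta e^{-m}\,\Jb(x)\quad\text{on }(-\infty,x].
\end{equation}

\noindent\textbf{Step 2: from a fixed level to $\lambda$.}
Let $z'=f(z)$ with $z(0)=\frac14e^{-\ell_*}$. Then $z(t)\to1$, so $z(T_\lambda)>\lambda$ for some
$T_\lambda>0$. Choose $R$ such that
$e^{\mu T_\lambda}p_{T_\lambda}((-\infty,-R))<z(T_\lambda)-\lambda$. The function
\[
v(t,\cdot):=z(t)-e^{\mu t}P_t\one_{(x,\infty)}
\]
is a sub-solution, because $v\le z$ and $\partial_tv-\D[v]=f(z)-\mu(z-v)\le f(v)$. Also
$v(0)\le z(0)\one_{(-\infty,x]}$. Thus, for every $\tau\ge0$,
\begin{equation}\label{last}
u(\tau,\cdot)\ge\tfrac14e^{-\ell_*}\ \text{on }(-\infty,x]
\quad\Longrightarrow\quad
u(\tau+T_\lambda,\cdot)>\lambda\ \text{on }(-\infty,x-R].
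\end{equation}

\noindent\textbf{Step 3: conclusion.}
Let $T:=t-1-T_\lambda$. Since $\rho'>\rho$, for all large $t$ we have $T>0$ and
\[
\tfrac12\delta e^{-m}\,e^{-(\rho t)^\sigma}\ge e^{-(\ell_*^{\alpha+1}+\rho'T)^\sigma}.
\]
If $\Jb(x)\ge e^{-(\rho t)^\sigma}$, we apply \eqref{seed}, then Lemma~\ref{l:grow} between the times $1$
and $1+T$, then \eqref{last}. This gives $u(t,\cdot)>\lambda$ on $(-\infty,x-R]$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:gen}]
Fix $0<\rho<r(\alpha+1)$. For large $t$, choose $x(t)\ge1$ with $\Jb(x(t))=e^{-(\rho t)^\sigma}$. Then
$x(t)\to\infty$, and Proposition~\ref{p:low} gives
\[
G(X_\lambda(t))\ge G(x(t)-R)\sim|\ln\Jb(x(t))|^{\alpha+1}=\rho t .
\]
Let $\rho\uparrow r(\alpha+1)$ here, and let $\rho\downarrow r(\alpha+1)$ and $b\uparrow1$ in \eqref{up}.
\end{proof}

\subsection{Non-existence of waves: proof of Theorem \ref{th:none}}\label{s:none}

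Let $u$ be as in Proposition~\ref{p:low}, and suppose that $X_\lambda(t)\le Ct$ for some $C>0$ and all
large $t$. Apply the proposition with $\rho=r$ and $x=(C+1)t$. Its conclusion fails for large $t$, so
\[
\Jb((C+1)t)<e^{-(rt)^\sigma}\qquad\text{for all large }t .
\]
This is \eqref{T}. If $\phi$ is a wave of speed $c$, the solution with datum $\phi$ equals $\phi(x-ct)$ for
almost every $x$, by uniqueness. It satisfies $X_{1/2}(t)\le ct+O(1)$, so \eqref{T} holds. This proves
Theorem~\ref{th:none}.\qed

\medskip
Conversely, under \eqref{T} and Hypothesis~\ref{hu}, comparison with \eqref{w} gives
$u(t,x)\le w(x-a-c_0t)$. So \eqref{T} is equivalent to $\limsup_{t\to\infty}X_\lambda(t)/t<\infty$, as
announced.

\appendix
\section{Technical proofs}

\subsection{Duhamel's formula, the resolvent and comparison}\label{a:lin}

Taylor's formula gives $\|\D[\varphi]\|_{L^1}\le C(\|\varphi\|_{L^1}+\|\varphi''\|_{L^1})$. So $\D[v]$ is
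defined by duality for bounded $v$. By density, our equations may be tested against any
$\varphi\in W^{2,1}(\R)$, a space that is stable under convolution with probability measures. On this
space, the Fourier transform shows that
\[
\partial_tP_t\varphi=\D[P_t\varphi],\qquad
\nu_{-c}*(\mu-\D+c\,\partial_x)\varphi=(\mu-\D+c\,\partial_x)(\nu_{-c}*\varphi)=\mu\varphi .
\]
The measure $\nu_{-c}$ is the reflection of $\nu_c$. By duality, convolution with $\nu_c/\mu$ therefore
inverts $\mu-\D-c\,\partial_x$ on bounded functions. Likewise, let $v,g$ be bounded, with $v$ weakly
continuous in time and $\partial_tv-\D[v]=g$ in the sense of distributions. Testing against
$P_{t-\tau}\varphi$ gives \eqref{duh} for almost every $x$, and for every $x$ if $v$ and $g$ are
continuous.

By Fubini's theorem, \eqref{duh} obeys the product rule: if $\gamma\in C^1([0,T])$, then $\gamma v$
satisfies \eqref{duh} with source $\gamma'v+\gamma g$. Let $\underline v$ be a sub-solution and
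$\overline v$ a super-solution, with $\underline v(0)\le\overline v(0)$. The source of
$\omega:=e^{\mu t}(\underline v-\overline v)$ is at most $\mu\omega+\mu|\omega|=2\mu\omega_+$. Hence
\[
\omega_+(t)\le2\mu\int_0^tP_{t-\tau}\,\omega_+(\tau)\,d\tau .
\]
By iteration, $\omega_+\le\|\omega\|_\infty(2\mu t)^n/n!$ for every $n$, so $\underline v\le\overline v$.
The same proof applies when the identities hold only for almost every $x$.

\subsection{Regularity of the waves}\label{a:reg}

Assume \eqref{T}, and let $\phi$ be a non-increasing wave of speed $c>0$. The derivatives of $\phi$ and
$F(\phi)$ are finite measures, and
\[
\widehat{\phi'}=\widehat{\nu_c}\;\widehat{F(\phi)'},\qquad
|\widehat{\nu_c}(\xi)|\le\frac{C}{1+|\xi|+\psi(\xi)} .
\]
Thus $\phi'\in L^2$. As $F$ is Lipschitz, $F(\phi)'\in L^2$ too, and the same identity gives
$(1+|\xi|+\psi)\widehat{\phi'}\in L^2$. In particular $\phi'\in H^1$, so $\phi\in C^1$.

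Let $\D_\eta$ and $\psi_\eta$ be defined as $\D$ and $\psi$, but with the kernel $J\one_{\{|y|>\eta\}}$.
Since $\|\phi(\cdot-y)-\phi\|_{L^1}=|y|$, the function $\D_\eta[\phi]$ is integrable. Its Fourier transform
is $-\psi_\eta\widehat{\phi'}/(i\xi)$, and $0\le\psi_\eta\uparrow\psi$ as $\eta\downarrow0$. The majorant
$\psi|\widehat{\phi'}|/|\xi|$ is integrable: use $\psi\le C\xi^2$ for $|\xi|\le1$, and the Cauchy--Schwarz
inequality for $|\xi|\ge1$. So these Fourier transforms converge in $L^1$, and $\D_\eta[\phi]$ converges
uniformly. The principal value $\D[\phi]$ therefore exists at every point, is continuous, and agrees with
the distribution $\D[\phi]$. All terms in \eqref{tw} being continuous, the equation holds everywhere.

\end{document}
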